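\documentclass{article}
\usepackage[a4paper,total={144mm,237mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\acl}{\mathrm{acl}}
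\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\restriction}}

\title{On the measurability of finitely homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finitely homogeneous structures are $MS$-measurable. They are exactly those interpretable in the random $n$-tournament for some $n$ or, equivalently, in a finitely homogeneous structure with disjoint $m$-amalgamation for all $m$. The same classification holds for all one-based $\omega$-categorical supersimple structures with trivial dependence in a finite language. It follows that only countably many finitely homogeneous structures are $MS$-measurable, that all of them are decidable and pseudofinite, and that among finitely homogeneous structures measurability is preserved by interpretations. For the last point the measure has to be built anew, and we obtain it from structural Ramsey theory.
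\end{abstract}

\section{Introduction}

This article is about recognising $MS$-measurability by a criterion which does not mention measures. We give such a criterion for finitely homogeneous structures and, more generally, for $\omega$-categorical structures in a finite language whose forking geometry is trivial.\\

A countable structure is \textbf{finitely homogeneous} if its language is finite and relational and all isomorphisms between finite substructures extend to automorphisms. A structure is $MS$-measurable \cite{MS} if its definable sets carry a dimension and a positive measure which behave as they do in pseudofinite fields (Definition \ref{MSdef}). Such a structure is supersimple of finite rank. The \textbf{random $n$-tournament} $\T_n$, for $n\geq 2$, is the Fra\"iss\'e limit of the finite sets in which every $n$-element subset carries a linear order, with no compatibility between the orders. It is the basic example of a structure with disjoint $m$-amalgamation for all $m$.\\

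Work on $\omega$-categorical $MS$-measurable structures has been guided by two questions. The first grew out of \cite{EM,Evans,Marimon}, and the second is due to Elwes and Macpherson \cite{EM}.

\begin{question}\label{q1}
Which $\omega$-categorical supersimple structures of finite rank are $MS$-measurable? Is measurability a form of higher amalgamation?
\end{question}
\begin{question}\label{q2}
Must an $\omega$-categorical $MS$-measurable structure be one-based?
\end{question}

Progress on Question \ref{q1} has mostly consisted of obstructions. Evans \cite{Evans} derived a weak amalgamation property from measurability and showed that some Hrushovski constructions fail it. Marimon \cite{Marimon} found non-measurable Hrushovski constructions with independent $m$-amalgamation for all $m$. These examples are not one-based, but there are one-based ones too: Braunfeld, Jahel and Marimon \cite{BJM} give continuum many supersimple homogeneous ternary structures in which a non-forking formula has measure zero for all invariant measures. On the other hand, the generic two-graph is measurable and fails $4$-amalgamation. So amalgamation in the structure itself is neither necessary nor sufficient.\\

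We show that, when the geometry is trivial, the right condition is amalgamation in an interpreting structure. Call a structure \textbf{disintegrated} if it is $\omega$-categorical, supersimple of finite $SU$-rank and one-based, and has trivial dependence. All simple finitely homogeneous structures are disintegrated (Fact \ref{homfact}).

\begin{customthm}{\ref{main}}
Let $\M$ be finitely homogeneous, or disintegrated in a finite relational language. The following are equivalent:
\begin{enumerate}
\item $\M$ is $MS$-measurable;
\item $\M$ is interpretable in a finitely homogeneous structure with disjoint $m$-amalgamation for all $m$;
\item $\M$ is interpretable in $\T_n$ for some $n$.
\end{enumerate}
In this case, $\M$ has a dimension-measure whose measures are all rational.
\end{customthm}

In particular, although there are continuum many simple finitely homogeneous structures \cite{Kop2}, only countably many are measurable (Corollary \ref{cor}). We do not settle Question \ref{q2}, and we do not answer Question \ref{q1} for non-trivial geometries.\\

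The closest earlier results are Lachlan's theorem that $\omega$-stable $\omega$-categorical structures with trivial geometry are interpretable in $(\mathbb{Q},<)$ \cite{Lachlan}, and Koponen's theorem that primitive binary simple one-based homogeneous structures are interpretable in binary random structures \cite{Kop1}. Kruckman \cite{Kruckman} showed that structures with disjoint $m$-amalgamation for all $m$ can be built at random, one arity at a time.

This random construction does not prove $(3)\Rightarrow(1)$. The measure that $\M$ inherits from $\T_n$ is usually not invariant under $\mathrm{Aut}(\M)$, since it detects information that the interpretation forgets. We remove the superfluous information by passing to a core, and prove that a group of local relabellings acts transitively on what remains. Cores and canonical functions are used here in the spirit of \cite{Bodirsky,BP}. For $(1)\Rightarrow(2)$, we represent a random copy of $\M$ using finitely many hidden labels. In arity two this step is the probabilistic independence theorem \cite{Tao,PS,Marimon}. In higher arity it has analogues for stable theories \cite{Hrushovski} and for finite fields \cite{CL}, both based on finite covers.\\

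The paper is organised as follows. Section \ref{sec2} introduces coordinates and reduces measurability to the existence of a Markov law (Proposition \ref{lawmeasure}). Section \ref{sec3} builds such a law from an interpretation in $\T_n$. Section \ref{sec4} turns a measure into an interpretation, using a probabilistic statement proved in the Appendix. Section \ref{sec5} assembles the classification.\\

We use standard facts on $\omega$-categoricity and on simple theories, for which see \cite{Kim}. Interpretations may use parameters. The interpreted structure need not carry all of the induced relations. Algebraic closure is computed in $\M^{eq}$, the letters $a,b,c$ may denote finite tuples, and $[n]=\{1,\dots,n\}$.

\section{Measurable disintegrated structures}\label{sec2}

We recall the main definitions in Subsection \ref{basic}. In Subsection \ref{coord} we describe a disintegrated structure by a poset of coordinates. In Subsection \ref{laws} we show how to build a dimension-measure from probabilities on the types of these coordinates.

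\subsection{Basic definitions}\label{basic}

\begin{definition}\label{MSdef}
A structure $\M$ is \textbf{$MS$-measurable} if there is a function $h(X)=(\mathrm{d}(X),\mu(X))\in\mathbb{N}\times\mathbb{R}^{>0}$ on the non-empty definable subsets of the powers of $M$ such that:
\begin{enumerate}
\item on each definable family, $h$ takes finitely many values, each on a $\emptyset$-definable set of parameters;
\item singletons have value $(0,1)$;
\item a disjoint union of two sets has the larger of their dimensions, and its measure is the sum of the measures of the parts of that dimension;
\item if a coordinate projection maps $X$ onto $Y$ and all fibres have value $(k,\nu)$, then $h(X)=(\mathrm{d}(Y)+k,\mu(Y)\nu)$.
\end{enumerate}
\end{definition}

For $\omega$-categorical $\M$, the first condition just says that $h$ is invariant under automorphisms.

\begin{fact}[\cite{MS,EM}, {\cite[\S 2]{Marimon}}]\label{MSfact}
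An $MS$-measurable structure is supersimple of finite rank, and it remains measurable after adding finitely many imaginary sorts. If it is $\omega$-categorical, the dimension may be taken to be $SU$-rank.
\end{fact}

A simple theory is \textbf{one-based} if any two algebraically closed sets are independent over their intersection. It has \textbf{trivial dependence} if, in $\M^{eq}$, a set which is independent from $C_1$ and from $C_2$ over $B$ is independent from $C_1C_2$ over $B$.

\begin{fact}\label{homfact}
A finitely homogeneous simple structure has finite rank and is one-based \cite{BFM}. It therefore has trivial dependence \cite[\S 2.3]{Kop1}.
\end{fact}

A finitely homogeneous structure has \textbf{disjoint $m$-amalgamation} if every compatible family of members of its age, given on the proper subsets of an $m$-element set, extends to a member of the age on that set. The structure $\T_n$ has this property for all $m$. It is simple, and any two finite sets of its points are independent over their intersection (see \cite{Kruckman}).

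\begin{lemma}\label{universal}
A finitely homogeneous structure $\N$ with disjoint $m$-amalgamation for all $m$ is isomorphic to a structure definable with parameters in some $\T_n$.
\end{lemma}
\begin{proof}
Let $k$ bound the arities. Choose $n>k$ so that $(n-k)!$ bounds the number of members of the age on $[j]$, for each $j\leq k$. Fix distinct $p_1,\dots,p_{n-1}\in\T_n$. We define a structure on the $j$-sets $S$ of other points, by induction on $j\leq k$. The order on $S\cup\{p_1,\dots,p_{n-j}\}$ enumerates $S$ and also orders the parameters. By amalgamation, some members of the age on $S$ extend the structure defined on the proper subsets of $S$. We select one of them from the order of the parameters, through a surjection fixed in advance.

By amalgamation again, all larger finite sets receive structures in the age. Every one-point extension in the age is realised, because the orders on the $n$-sets through a new point can be prescribed freely. Hence we have defined a copy of $\N$.
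\end{proof}

\subsection{Coordinates}\label{coord}

From here to the end of Section \ref{sec4}, $\M$ is a countable disintegrated structure. The next lemma is a form of the coordinatisation in \cite{Djordjevic}. A \textbf{down-set} of a poset is a downward closed subset.

\begin{lemma}\label{coordlemma}
There are a $\emptyset$-definable poset $\J$, contained in finitely many sorts of $\M^{eq}$, and an integer $r\geq 1$ with the following properties, where $J(a)=\acl(a)\cap\J$.
\begin{enumerate}
\item $J(a)$ is a finite down-set interalgebraic with $a$. We have $J(ab)=J(a)\cup J(b)$ and $SU(a/b)=|J(a)\setminus J(b)|$.
\item For $e\in\J$, $J(e)=\{e':e'\leq e\}$. Also $|J(a)|\leq r$ for each element $a$ of $M\cup\J$.
\item Every definable subset of a power of $\J$ is definable over a finite down-set of $\J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the algebraic closure of a finite set \emph{closed}. Since ranks are finite, closed sets form a lattice with meet $A\cap B$ and join $\acl(AB)$. Let $A,B,E$ be closed and put $E_0=\acl((E\cap A)(E\cap B))$. By one-basedness, $E$ is independent from $A$ and from $B$ over $E_0$. By triviality it is independent from $AB$ over $E_0$, and so $E\cap\acl(AB)=E_0$. Thus the lattice is distributive.

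If $A\subset B$ are closed and $SU(B/A)\geq2$, choose a closed $C\supseteq A$ with $SU(B/C)=SU(B/A)-1$. By one-basedness, $B\cap C$ lies strictly between $A$ and $B$. Hence height in the lattice is $SU$-rank. By Birkhoff's theorem, each closed set $A$ is the join of the join-irreducibles below it, of which there are exactly $SU(A)$. Moreover, a join-irreducible below a join lies below one of its terms. So each join-irreducible lies below $\acl(a)$ for an element $a\in M$, and they fall into finitely many orbits.

For each orbit choose a representative $\acl(e)$. On the realisations of $\mathrm{tp}(e)$, interalgebraicity is a definable equivalence relation with finite classes, and these classes code the members of the orbit. Let $\J$ be the set of all these codes, ordered by inclusion of the closed sets. This proves (1) and (2).

For (3), a set defined over $b$ has finitely many conjugates over $J(b)$. Finitely many tuples from $\J$ distinguish it from the others, so it is invariant over a finite subset of $\J$.
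\end{proof}

\subsection{Markov laws}\label{laws}

\begin{definition}
A \textbf{shape} is a finite poset $Q$ in which each element has fewer than $r$ strict predecessors. We call its elements \textbf{nodes} and its down-sets \textbf{cells}. A \textbf{configuration} of shape $Q$ is an isomorphism $\eps$ from a cell of $Q$ onto a down-set of $\J$. Nodes outside its domain are \textbf{blank}. The type of $\eps$ consists of its domain and the type of the tuple of its values. We write $T_Q$ for the finite set of these types.
\end{definition}

Types can be restricted to cells. Two shapes have a \textbf{free amalgam} over a common cell, namely their union with no further comparabilities.

\begin{definition}
A \textbf{Markov law} is a family of probability measures $P_Q$ of full support on the sets $T_Q$, compatible with isomorphisms of shapes and with restriction to cells, such that the restrictions to any two cells $Q_1,Q_2$ are conditionally independent given the restriction to $Q_1\cap Q_2$.
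\end{definition}

\begin{prop}\label{lawmeasure}
If $\M$ has a Markov law, then it is $MS$-measurable. If the law is rational, so is the measure.
\end{prop}
\begin{proof}
For a finite down-set $B\subseteq\J$, let $X_d(B)$ be the set of tuples $\bar e$ of $d$ distinct elements of $\J\setminus B$ such that $B\cup\bar e$ is a down-set. Each such tuple determines a shape on $B\sqcup[d]$. Let $D\subseteq X_d(B)$ be a definable set whose tuples all determine the same shape $Q$. By Lemma \ref{coordlemma}, it is defined by a formula $\phi(\bar x,B')$, where $B'\supseteq B$ is a finite down-set. Let $Q'$ be the free amalgam of $Q$ and $B'$ over $B$. Define $\sigma_{B,d}(D)$ to be the $P_{Q'}$-probability that $\eps$ has no blanks and satisfies $\phi(\eps([d]),\eps(B'))$, conditional on $\eps\res B'$ having the type of the inclusion $B'\to\J$.

By conditional independence this does not depend on $B'$. Summing over $Q$ gives a finitely additive measure $\sigma_{B,d}$ on the definable subsets of $X_d(B)$. This family of measures is invariant under automorphisms and under permutations of coordinates. By full support, $\sigma_{B,d}(D)>0$ exactly when $D$ contains a tuple disjoint from $B'$. Furthermore:
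\begin{enumerate}[label=(\alph*)]
\item if $B\subseteq B'$, then $\sigma_{B,d}$ is concentrated on $X_d(B)\cap X_d(B')$ and agrees there with $\sigma_{B',d}$;
\item if $D\subseteq X_{d+k}(B)$ projects into $X_d(B)$, then $\sigma_{B,d+k}(D)=\int\sigma_{B\bar e,k}(D_{\bar e})\,d\sigma_{B,d}(\bar e)$.
\end{enumerate}
Here (a) is immediate from the definition and (b) is the chain rule for conditional probabilities. All integrals in this proof are finite sums, by $\omega$-categoricity.

Now let $X\subseteq M^n$ be non-empty and defined over $b$, and let $B\supseteq J(b)$ be a finite down-set. Put $\mathrm{d}(X)=d=SU(X)$, which is the maximum of $|J(a)\setminus B|$ for $a\in X$, and
\[\mu(X)=\frac1{d!}\int_{X_d(B)}\big|\{a\in X: \bar e\text{ enumerates }J(a)\setminus B\}\big|\,d\sigma_{B,d}(\bar e).\]
For $B'\supseteq B$, the integrand for $B'$ is supported on $X_d(B)\cap X_d(B')$ and agrees there with the one for $B$. So $\mu(X)$ does not depend on $B$, by (a). It is positive because types have non-forking extensions. Conditions (1)--(3) of Definition \ref{MSdef} are clear.

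For (4), suppose $X$ projects onto $Y$, with $\mathrm{d}(Y)=d$ and all fibres $X_a$ of value $(k,\nu)$. Then $\mathrm{d}(X)=d+k$. If $(a,c)\in X$ and $|J(ac)\setminus B|=d+k$, then $|J(a)\setminus B|=d$. So $d!\,k!$ of the $(d+k)!$ enumerations of $J(ac)\setminus B$ list $J(a)\setminus B$ first. By symmetry of $\sigma_{B,d+k}$ we may count only these, replacing the factor $1/(d+k)!$ by $1/(d!\,k!)$. Then (b) gives
\[\mu(X)=\frac1{d!}\int\sum_{a}\mu(X_a)\,d\sigma_{B,d}(\bar e)=\nu\,\mu(Y),\]
where the sum is over the $a\in Y$ such that $\bar e$ enumerates $J(a)\setminus B$.
\end{proof}

\section{From amalgamation to measures}\label{sec3}

In this section we construct a Markov law from an interpretation of $\M$ in $\T_n$. Subsection \ref{labels} records the interpretation as a system of labels. Subsection \ref{cores} shows that a minimal such system has many symmetries, and Subsection \ref{uniform} deduces that choosing its labels uniformly gives a Markov law.

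\begin{remark}\label{example}
The following example shows what has to be done. Take a random tournament, and make each transitive triple a hyperedge with probability $1/2$. The resulting hypergraph is the generic $3$-hypergraph, since a new vertex which beats all the old ones can have any link. However, the probability that a new vertex forms hyperedges with all three pairs from a triple depends on whether that triple is cyclic, which the hypergraph cannot detect. An invariant measure appears when we replace the tournament by a linear order. For this reason we work with ordered shapes, and remove the order only at the end.
\end{remark}

\subsection{Label systems}\label{labels}

An \textbf{ordered shape} is a shape with an additional linear order, unrelated to its partial order. An embedding of ordered shapes is an isomorphism onto a cell which preserves both orders. A \textbf{presheaf} assigns a set to each object and a restriction map to each embedding, functorially.

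\begin{definition}
A \textbf{label system} is a presheaf of finite sets $L_Q$ on ordered shapes, with $|L_\emptyset|=1$, together with maps $\pi:L_Q\to T_Q$ commuting with restriction, such that:
\begin{itemize}
\item[(F)] every compatible family of elements on the proper cells of $Q$ comes from an element of $L_Q$, which we call a \textbf{filler};
\item[(B)] for some $k$, fillers are unique whenever $|Q|>k$;
\item[(E)] if $A$ is a cell of $Q$, $\ell\in L_A$ and $q\in T_Q$ extends $\pi(\ell)$, then $\ell$ extends to some $\lambda\in L_Q$ with $\pi(\lambda)=q$.
\end{itemize}
\end{definition}

Applying (F) to the cells in order of size shows that every element of $L_A$ extends to every ordered shape containing $A$.

\begin{lemma}\label{getlabels}
If $\M$ is interpretable in $\T_n$, then it has a label system.
\end{lemma}
\begin{proof}
Let $\N$ be $\T_n$ with the parameters of the interpretation named. In $\N$ there is a $\emptyset$-definable surjection $\theta$ from a subset of some $N^m$ onto $\J$. Given a shape $Q$, consider families of tuples $u_t\in\mathrm{dom}(\theta)$, indexed by the nodes $t$ of some cell of $Q$. Put $e_t=\theta(u_t)$, and write $u_{<t}$ for $(u_s)_{s<t}$. Call a point of $u_t$ \emph{new at $t$} if it is not a parameter and does not occur in $u_{<t}$. We require that:
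\begin{enumerate}[label=(\roman*)]
\item the strict predecessors of $e_t$ in $\J$ are exactly the $e_s$ with $s<t$;
\item $e_t$ is not algebraic over $u_{<t}$ in $\N$;
\item no point is new at two different nodes.
\end{enumerate}
By (iii), the points used by two cells have in common only parameters and points used by their intersection. If $t\not\leq s$, independence in $\N$ therefore shows that $e_s=e_t$ would contradict (ii). So $t\mapsto e_t$ is injective, and by (i) it is a configuration. Let $L_Q$ be the set of $\N$-types of these families, and let $\pi$ send such a type to the $\M$-type of the configuration. The linear order of $Q$ plays no role yet.

For (F), if $Q$ has a greatest node, make that node blank. Otherwise every node lies in a proper cell. A compatible family then prescribes the points, and consistently orders some of their $n$-subsets. Order the remaining $n$-subsets arbitrarily and embed the result in $\N$. For (B), any $n$ points are used by a cell of size at most $nr$, so $k=nr$ works.

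For (E), we may assume that $Q=A\cup\{t\}$ and that $t$ is not blank in $q$. Realise $\ell$ by a family $u_A$ with values $e_A$. Let $\phi(x,e_A)$ isolate the $\M$-type of $e_t$ over $e_A$ prescribed by $q$. By Lemma \ref{coordlemma}, this type has rank one and does not fork over $e_{<t}$. Let $F$ be the finite set of elements of $\J$ which are algebraic over $u_{<t}$ in $\N$. By extension, $\phi(x,e_A)\wedge x\notin F$ does not fork over $e_{<t}$ in $\M$.

Take a Morley sequence $(u^i_A)_{i<\omega}$ in the $\N$-type of $u_A$ over $u_{<t}$. It is indiscernible over $F$, so there is $e\notin F$ satisfying $\phi(x,e^i_A)$ for all $i\leq m$. Choose $u$ with $\theta(u)=e$. The tuples $u^i_A$ are pairwise disjoint outside $u_{<t}$ and the parameters, so $u$ misses this part of $u_A^i$ for some $i\leq m$. An automorphism over $u_{<t}$ taking $u^i_A$ to $u_A$ takes $u$ to a suitable $u_t$.
\end{proof}

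\subsection{Cores and gauge maps}\label{cores}

An \textbf{endomorphism} of a label system $L$ is a family of maps $L_Q\to L_Q$ commuting with restriction and with $\pi$. We call $L$ a \textbf{core} if all of its endomorphisms are bijective.

\begin{lemma}\label{getcore}
If $\M$ has a label system, then it has one which is a core.
\end{lemma}
\begin{proof}
By (B), an element of $L_Q$ is determined by its restrictions to cells of size at most $k$, so there are finitely many endomorphisms. Choose an idempotent one, $\rho$, whose image on the ordered shapes of size at most $k$ is as small as possible. The image of $\rho$ inherits (B). It also inherits (F) and (E), since we can solve the problem in $L$ and then apply $\rho$. If an endomorphism $\varphi$ of this image were not injective, an idempotent power of $\varphi\rho$ would have a smaller image.
\end{proof}

From now on $L$ is a core. We need the following form of the Ne\v{s}et\v{r}il--R\"odl theorem. In it, substructures are required to be closed under the functions.

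\begin{fact}[{\cite[Theorem 1.3]{EHN}}]\label{Ramsey}
Let $\mathcal K$ be a free amalgamation class of finite structures in a language of relations and set-valued partial functions. Then the class of all linearly ordered members of $\mathcal K$ has the Ramsey property.
\end{fact}

A \textbf{labelled shape} is a pair $(Y,\lambda)$ with $Y$ an ordered shape and $\lambda\in L_Y$. A \textbf{section} of a presheaf is a choice of one element at each object, compatible with all restrictions.

\begin{lemma}\label{sections}
Every presheaf of finite non-empty sets on one of the following categories has a section:
\begin{enumerate}
\item ordered shapes;
\item labelled shapes with a weakly increasing colouring of the nodes by a fixed finite linear order;
\item labelled shapes containing a fixed labelled shape $(A,\ell)$, with embeddings over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be such a presheaf on a Ramsey class of finite ordered structures, and let $Y_0$ be an object. Applying the Ramsey property once for each substructure of $Y_0$, we find $Y$ with the following property: any element of $S(Y)$ restricts to the same element on all isomorphic substructures of some copy of $Y_0$. This gives a section on the substructures of $Y_0$. Joint embedding and compactness give a section on the whole class.

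Shapes form a free amalgamation class, using functions which return the set of strict predecessors of a node. So Fact \ref{Ramsey} gives (1). It also applies to the class $\mathcal D$ of ordered shapes with arbitrary node colours, in which each non-empty cell of size at most $k$ carries a number from $\{0,\dots,q\}$. Here $0$ is represented by the absence of a relation.

Take $q$ large and number the fillers of each compatible family, letting every number name some filler. There is a functor $R$ from $\mathcal D$ to the category in (2): sort the nodes by colour, keeping the order within each colour, and then read the numbers as fillers in order of cell size. Choosing one number for each filler gives a functor $I$ back, with $RI=\mathrm{id}$. A section of $S\circ R$, restricted along $I$, is a section of $S$. This proves (2).

For (3), apply (2), with one colour, to the presheaf $(Y,\lambda)\mapsto\prod_f S(Y,\lambda,f)$, where $f$ ranges over the embeddings of $(A,\ell)$ in $(Y,\lambda)$.
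\end{proof}

\begin{definition}
A \textbf{gauge map} on an ordered shape $Y$ is a family of maps $g_\tau:L_\tau\to L_\tau$, for the cells $\tau$ of $Y$, commuting with restriction and with $\pi$. It is \textbf{extendable} if it extends to a gauge map on every ordered shape containing $Y$. We write $\Gamma_Y$ for the set of extendable gauge maps on $Y$.
\end{definition}

Unlike an endomorphism, a gauge map may act differently on isomorphic cells. For the two-graph, labelled by a graph, switching at a set of vertices is a gauge map.

\begin{lemma}\label{rigid}
Each $\Gamma_Y$ is a group of bijections. For $Y\subseteq Y'$, restriction maps $\Gamma_{Y'}$ onto $\Gamma_Y$.
\end{lemma}
\begin{proof}
Ordered shapes can be amalgamated, so restrictions of extendable maps are extendable. Let $g\in\Gamma_Y$. It has finitely many extensions to $Y'$. If each failed to extend to some ordered shape, then $g$ would not extend to an amalgam of these shapes over $Y'$. This proves the second statement.

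Suppose that $g_\tau$ is not injective. For an ordered shape $Z$, let $S(Z)$ be the set of gauge maps on $Z$ which are non-injective on every copy of $\tau$. This set is non-empty: for each copy, extend $g\res\tau$ from that copy to $Z$, and compose all these maps. By Lemma \ref{sections}, $S$ has a section. The section is an endomorphism of $L$ which is not injective on $L_\tau$, a contradiction. So $\Gamma_Y$ is a finite monoid of bijections, hence a group.
\end{proof}

The next proposition is the main step of this section.

\begin{prop}\label{transitive}
If $\ell,\ell'\in L_A$ and $\pi(\ell)=\pi(\ell')$, then $\ell'=g_A(\ell)$ for some $g\in\Gamma_A$.
\end{prop}
\begin{proof}
A \emph{pointed map} $\psi$ assigns to each labelled shape $(Y,\lambda)$ containing $(A,\ell)$ an element $\psi(\lambda)\in L_Y$ with $\pi(\psi(\lambda))=\pi(\lambda)$, compatibly with embeddings over $A$. By (E), the set of extensions of $\ell'$ to $Y$ with type $\pi(\lambda)$ is non-empty. So Lemma \ref{sections}(3) gives a pointed map with $\psi(\ell)=\ell'$.

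Let $\mathcal S$ be a downward closed family of cells of $A$. Say that $\psi$ \emph{preserves} $\mathcal S$ if $\psi(\lambda)\res\tau=\lambda\res\tau$ for all $(Y,\lambda)$ and all cells $\tau$ of $Y$ with $\tau\cap A\in\mathcal S$. Suppose that this holds, and let $B$ be a minimal cell of $A$ outside $\mathcal S$. We shall find a pointed map $\psi'$ which preserves $\mathcal S\cup\{B\}$ and has $\psi'(\ell)$ in the $\Gamma_A$-orbit of $\psi(\ell)$. Starting from $\mathcal S=\emptyset$, we then reach a pointed map preserving all cells of $A$. That map sends $\ell$ to $\ell$, which proves the proposition.

\emph{A second copy of $A$.} Fix once and for all a default filler for each compatible family. Let $(Y,\lambda)$ contain $(A,\ell)$, and put $C=A\setminus B$. Freely amalgamate $Y$ over $B$ with a new copy $A'=B\cup C'$ of $A$. In the linear order, place each node of $C'$ immediately before its original. A cell $\rho$ of the amalgam which is disjoint from $C$ is then isomorphic, as an ordered shape, to the cell $\hat\rho$ of $Y$ obtained by replacing the nodes of $C'$ by their originals.

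Let $\tau\supseteq B$ be a cell of $Y$, and let $\kappa\in L_\tau$ agree with $\ell$ on $B$. We extend $\kappa$ to an element $\kappa^+$ on $\tau\cup C'$ by treating the cells $\rho$ which meet $C'$ in order of size. If $\rho$ is disjoint from $C$ and $\lambda\res\hat\rho$ is a filler for the choices already made on the proper cells of $\rho$, we use it. Otherwise we use the default filler. By induction on $\rho$:
\begin{enumerate}[label=(\alph*)]
\item $\kappa^+$ restricts to the copy of $\ell$ on $A'$;
\item $\kappa^+$ depends only on $\kappa$ and $\lambda\res(\tau\cup A)$, and its construction commutes with restriction to smaller cells containing $B$;
\item if $\tau\cap A=B$ and $\kappa=\lambda\res\tau$, then $\kappa^+$ is the copy of $\lambda\res(\tau\cup A)$.
\end{enumerate}

\emph{A gauge map depending on $\lambda$.} By (a), we can apply $\psi$ to $\kappa^+$, using $A'$ as the distinguished copy of $A$. Define
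\[g^\lambda_\tau(\kappa)=\begin{cases}\psi(\kappa^+)\res\tau&\text{if }B\subseteq\tau\text{ and }\kappa\res B=\ell\res B,\\ \kappa&\text{otherwise.}\end{cases}\]
These maps preserve $\pi$. They commute with restriction to cells containing $B$, by (b). If $\tau'\subseteq\tau$ does not contain $B$, then $\tau'\cap A'$ is a proper cell of $B$, and so lies in $\mathcal S$. Hence $\psi(\kappa^+)\res\tau'=\kappa\res\tau'$. Thus $g^\lambda$ is a gauge map on $Y$.

By (b), for any cell $Y_0$ with $A\subseteq Y_0\subseteq Y$, the restriction of $g^\lambda$ to $Y_0$ is $g^{\lambda\res Y_0}$. Since $\lambda$ extends to every larger ordered shape, $g^\lambda$ is extendable. By Lemma \ref{rigid} it is invertible.

\emph{The new pointed map.} Put $\psi'(\lambda)=(g^\lambda_Y)^{-1}(\psi(\lambda))$. By the previous paragraph this is a pointed map, and $\psi'(\ell)$ is in the orbit of $\psi(\ell)$. If $\tau\cap A\in\mathcal S$, then $\tau$ does not contain $B$. So $g^\lambda_\tau$ is the identity and $\psi'(\lambda)\res\tau=\lambda\res\tau$. If $\tau\cap A=B$, then (c) gives $g^\lambda_\tau(\lambda\res\tau)=\psi(\lambda)\res\tau$, and again $\psi'(\lambda)\res\tau=\lambda\res\tau$.
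\end{proof}

\subsection{The uniform law}\label{uniform}

For an ordered shape $Q$, choose a random element of $L_Q$ by treating the cells in order of size and picking each filler uniformly. Call the resulting probability measure $U_Q$. It is rational, has full support and is compatible with restriction. Under $U_Q$, the restrictions to two cells are conditionally independent given the restriction to their intersection. A family of bijections commuting with restriction preserves the numbers of fillers, and so preserves these measures.

\begin{theorem}\label{getlaw}
If $\M$ is interpretable in $\T_n$, then it has a rational Markov law.
\end{theorem}
\begin{proof}
Take a core $L$, by Lemmas \ref{getlabels} and \ref{getcore}, and let $P_Q$ be the image of $U_Q$ under $\pi$. It has full support by (E).

We first show that $P_Q$ does not depend on the linear order. Let $<_1$ and $<_2$ be linear orders on a non-empty shape $Q$. Consider ordered shapes $Y$ with a weakly increasing colouring by $(Q,<_1)$. Let $Y^\flat$ be $Y$ with its colour classes rearranged according to $<_2$. For each $\lambda\in L_Y$, some element of $L_{Y^\flat}$ has the same type, by (E). So Lemma \ref{sections}(2) gives maps $g:L_Y\to L_{Y^\flat}$ commuting with restriction and with $\pi$. In the same way we get maps $g':L_{Y^\flat}\to L_Y$.

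Colour $Q$ by the identity. This colouring extends to a weakly increasing colouring of any ordered shape containing $(Q,<_1)$. So $g'g$ is an extendable gauge map on $(Q,<_1)$. Likewise, $gg'$ is one on $(Q,<_2)$. By Lemma \ref{rigid}, $g$ is bijective on all cells of $Q$. It therefore carries $U_{(Q,<_1)}$ to $U_{(Q,<_2)}$, and the two orders give the same $P_Q$.

Next, let $A$ be a cell of $Q$, and let $\ell,\ell'\in L_A$ have the same type. By Proposition \ref{transitive} and Lemma \ref{rigid}, some element of $\Gamma_Q$ takes $\ell$ to $\ell'$. It preserves $U_Q$ and $\pi$. Hence the conditional law of $\pi(\lambda)$, given $\lambda\res A=\ell$, depends only on $\pi(\ell)$. Now take $A=Q_1\cap Q_2$. Given $\lambda\res A$, the types on $Q_1$ and $Q_2$ are independent, and their laws depend only on the type on $A$. So they are independent given the type on $A$.
\end{proof}

\section{From measures to amalgamation}\label{sec4}

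In this section $\M$ is also $MS$-measurable, in a finite relational language. In Subsection \ref{sampling} we use the measure to sample a copy of $\M$, and encode the sample as an exchangeable array. In Subsection \ref{hidden} we obtain the interpretation from this array.

\subsection{Sampling a copy of $\M$}\label{sampling}

By Fact \ref{MSfact}, we may assume that the dimension is $SU$-rank and that the measure is defined on the sorts of $\J$. For a finite down-set $E\subseteq\J$, let $X_E$ be the set of elements of $\J$ whose set of strict predecessors is $E$. If $X_E$ is non-empty, it has rank one. It then carries a normalised measure which is positive exactly on its infinite definable subsets.

\begin{construction}\label{sample}
For a set $I$ of indices, let $\mathcal T(I)$ be the poset generated by the following rule: for each down-set $A$ with $|A|<r$ and each $i\in I$, there is a node $(A,i)$ whose set of strict predecessors is $A$. It is finite when $I$ is finite, and $\mathcal T(I)\cap\mathcal T(I')=\mathcal T(I\cap I')$.

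We choose the type of a configuration $\eps$ on $\mathcal T(I)$ at random, treating predecessors first. The node $(A,i)$ is blank if $A$ contains a blank node or $X_{\eps(A)}$ is empty. Otherwise its value is drawn from $X_{\eps(A)}$, with type over all earlier data distributed according to the normalised measure. In addition, for each down-set $A$ without blanks and of size at most $r$, we draw a uniformly random enumeration of the finite set $\{a\in M:J(a)=\eps(A)\}$. For finite $I$, let $Z_I$ be the type of all these data.
\end{construction}

By Fubini, two consecutive draws can be exchanged when neither is a prerequisite for the other. So the law of $Z_I$ does not depend on the order of the draws, and the laws for different $I$ are compatible. We obtain an array $Z=(Z_I)$, indexed by the finite subsets of $\mathbb{N}$, with the following properties:
\begin{itemize}
\item[(Z1)] $Z_I$ takes finitely many values and determines $Z_{I'}$ for $I'\subseteq I$;
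\item[(Z2)] the law of $Z$ is invariant under permutations of $\mathbb{N}$;
\item[(Z3)] $Z_I$ and $Z_{I'}$ are conditionally independent given $Z_{I\cap I'}$.
\end{itemize}
For (Z3), draw the data over $I\cap I'$ first, and use the invariance of the measure. Given an enumeration $\bar\imath$ of $I$, we write $Z_{\bar\imath}$ for $Z_I$ transported to $[|I|]$.

Realise the type of all the data over $\mathbb{N}$ in a saturated elementary extension of $\M$. Let $\M'$ be the substructure formed by the enumerated elements. These are the elements $a$ for which $J(a)$ lies in the range of $\eps$.

\begin{lemma}\label{copy}
Almost surely $\M'\cong\M$.
\end{lemma}
\begin{proof}
Let $I$ be finite, let $A\subseteq\mathcal T(I)$ be a down-set without blanks, and let $p$ be a non-algebraic type in $X_{\eps(A)}$ over the data on $I$. Given $Z_I$, the values of the nodes $(A,i)$ for $i\notin I$ realise $p$ independently, with the same positive probability. So almost surely every such $p$ is realised in the range of $\eps$.

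Let $b$ be a tuple from $\M'$ and let $a$ be any element of the extension. List $J(a)\setminus J(b)$ as $e_1,\dots,e_d$, with predecessors first. By the previous paragraph we can successively choose $e'_1,\dots,e'_d$ in the range of $\eps$ so that $\bar e'$ has the type of $\bar e$ over $bJ(b)$. Choose $a'$ so that $a'\bar e'$ has the type of $a\bar e$ over $bJ(b)$. Then $a'\in M'$. By the Tarski--Vaught test $\M'$ is an elementary substructure, and so $\M'\cong\M$.
\end{proof}

\subsection{Hidden labels}\label{hidden}

The array $Z$ need not have higher amalgamation, as the two-graph shows. It does after finitely many hidden labels are revealed.

\begin{prop}\label{hiddenprop}
Let $Z$ satisfy (Z1)--(Z3), and let $k\geq1$. On a suitable probability space, $Z$ can be realised together with a random structure $\N$ on $\mathbb{N}$ such that, almost surely:
\begin{enumerate}
\item $\N$ is finitely homogeneous and has disjoint $m$-amalgamation for all $m$;
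\item for $k$-tuples $\bar\imath$ of distinct indices, $Z_{\bar\imath}$ is determined by the type of $\bar\imath$ in $\N$.
\end{enumerate}
\end{prop}
\begin{proof} See the Appendix.\end{proof}

\begin{corollary}\label{getinterp}
$\M$ is interpretable in a finitely homogeneous structure with disjoint $m$-amalgamation for all $m$.
\end{corollary}
\begin{proof}
Let $s\geq2$ bound the arities of the language, and put $k=rs$. An element of $\M'$ is named by a down-set of $\mathcal T(\mathbb{N})$ of size at most $r$, together with a position in the corresponding enumeration. Such a name is coded by at most $r$ indices and one of finitely many patterns. Whether a code names an element, whether two codes name the same element, and whether a tuple of named elements satisfies a basic relation are all determined by $Z_I$ for a set $I$ of size $k$ containing their indices. So $\M'$ is interpretable in the structure $\N$ of Proposition \ref{hiddenprop}. We conclude by Lemma \ref{copy}.
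\end{proof}

\section{The classification}\label{sec5}

\begin{theorem}\label{main}
Let $\M$ be finitely homogeneous, or disintegrated in a finite relational language. The following are equivalent:
\begin{enumerate}
\item $\M$ is $MS$-measurable;
\item $\M$ is interpretable in a finitely homogeneous structure with disjoint $m$-amalgamation for all $m$;
\item $\M$ is interpretable in $\T_n$ for some $n$.
\end{enumerate}
In this case, $\M$ has a dimension-measure whose measures are all rational.
\end{theorem}
\begin{proof}
Lemma \ref{universal} gives $(2)\Rightarrow(3)$. Each of (1) and (3) implies that $\M$ is simple. So, by Fact \ref{homfact}, we may assume that $\M$ is disintegrated. Then $(1)\Rightarrow(2)$ is Corollary \ref{getinterp}. Theorem \ref{getlaw} and Proposition \ref{lawmeasure} give $(3)\Rightarrow(1)$, with a rational measure.
\end{proof}

\begin{corollary}\label{cor}
Up to isomorphism and renaming of symbols, there are only countably many finitely homogeneous $MS$-measurable structures. Each is pseudofinite and has a decidable theory. Any finitely homogeneous structure interpretable in one of them is again $MS$-measurable.
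\end{corollary}
\begin{proof}
There are countably many interpretations in the structures $\T_n$. The theory of $\T_n$ is axiomatised by extension axioms. These form a recursive set, and each holds with probability tending to $1$ in a random finite $n$-tournament. So $\T_n$ is decidable and pseudofinite. Both properties pass to interpreted structures, as the type of the parameters is isolated. For the last statement, compose the interpretations.
\end{proof}

Theorem \ref{main} answers Question \ref{q1} for trivial geometries. Some assumption on the geometry is needed for measurability and amalgamation to match, by \cite{Marimon}. The next case is that of one-based structures which interpret vector spaces over finite fields. Our proof does not cover it: the uniform law of Subsection \ref{uniform} would have to be invariant under changes of basis, and these do not act cell by cell. A classification in that case, together with a positive answer to Question \ref{q2}, would describe all $\omega$-categorical $MS$-measurable structures.

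\section{Appendix: Finding the hidden labels}\label{appendix}

Here we prove Proposition \ref{hiddenprop}. We start from the Aldous--Hoover representation, whose hidden variables are continuous, and replace them by finite labels from the top arity downwards. Subsection \ref{tame} shows that all the conditional expectations we need take finitely many values. Subsection \ref{onelevel} treats one arity, and Subsection \ref{finish} concludes. Functions are considered up to null sets.

\subsection{Tame algebras}\label{tame}

A \textbf{source} assigns a standard probability space $U_T$ to each finite set $T$, and an isomorphism to each bijection, functorially. A \textbf{complex} is a finite poset $K$ with a least element in which every lower interval is a Boolean algebra. Each element $\sigma$, called a \textbf{face}, has a set $v(\sigma)$ of vertices. Distinct faces may have the same vertices. We attach an independent variable $u_\sigma\in U_{v(\sigma)}$ to each face, and put $\Omega_K=\prod_{\sigma\in K}U_{v(\sigma)}$.

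A subcomplex is a non-empty down-set, and $\E_K$ denotes integration over all the variables outside $K$. We identify a finite set $V$ with the complex of its subsets, and write $\partial V$ for the complex of its proper subsets. For a set $E$ of new vertices, $K*E$ is the complex with faces $\sigma\cup E'$, where $\sigma\in K$ and $E'\subseteq E$.

\begin{definition}
A \textbf{tame algebra} over a source is a family of unital algebras $\A_V$ of measurable real functions on $\Omega_V$, for finite sets $V$, such that:
\begin{itemize}
\item each function takes finitely many values;
\item the family is invariant under bijections;
\item $\A_V\subseteq\A_W$ and $\E_V\A_W\subseteq\A_V$ whenever $V\subseteq W$.
\end{itemize}
\end{definition}

By the Aldous--Hoover theorem \cite[Theorem 7.22]{Kallenberg}, an array satisfying (Z2) can be realised over the source $U_T=[0,1]$, with $Z_{\bar\imath}$ a fixed measurable function of the variables $u_T$ for $T\subseteq\bar\imath$. The functions of the $Z_V$ then form a tame algebra. Indeed, let $f$ be a function of $Z_W$ and put $f_0=f-\E[f\mid Z_V]$. Let $f_0'$ be its copy on a set $W'$ with $W\cap W'=V$. Then $\|\E_Vf_0\|_2^2=\E[f_0f_0']=0$ by (Z3). So $\E_Vf=\E[f\mid Z_V]$.

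Given a tame algebra and a complex $K$, let $\A_K$ be the linear span of the functions
\begin{equation}\label{gen}
\E_K\prod_{\sigma\in K}f_\sigma ,
\end{equation}
where $E$ is a finite set of new vertices and $f_\sigma\in\A_{v(\sigma)\cup E}$ is evaluated on the faces of $K*E$ below $\sigma\cup E$. This is an algebra, as one sees by using disjoint sets $E$. It increases with $K$, agrees with $\A_V$ when $K=V$, and satisfies $\E_K\A_{K*E}\subseteq\A_K$. Any real function of a finite-valued member of $\A_K$ is a polynomial in it, and so lies in $\A_K$.

\begin{remark}\label{atoms}
Let $w_t$ be a random vector in a separable Hilbert space, and let $t,t',t''$ be independent. Suppose that $\langle w_t,w_{t'}\rangle$, or $\|w_t-w_{t'}\|$, takes finitely many values almost surely. By continuity, only finitely many distances occur in the support of the law of $w_t$. So the support is discrete and the law is purely atomic. Also, for almost all $t,t'$, we have $w_t=w_{t'}$ exactly when $\langle w_t-w_{t'},w_{t''}\rangle=0$ for almost all $t''$.
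\end{remark}

\begin{lemma}\label{complexes}
If $K$ is a subcomplex of $L$, then $\E_K\A_L\subseteq\A_K$. Moreover, every function in $\A_K$ takes finitely many values.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $S\neq\emptyset$ and $Y$ be disjoint, and let $f\in\A_{S\cup Y}$. We show that $w=\E_{\partial S*Y}f$ lies in $\A_{\partial S*Y}$, by induction on $|S|$. For $|S|=1$ this is part of the definition of a tame algebra.

Let $S=S_0\cup\{c\}$ with $S_0\neq\emptyset$. Split the variables of $\partial S*Y$ into three groups: those of $\partial S_0*Y$, denoted $b$; those of the faces containing $S_0$, denoted $y$; and those of the faces containing $c$, denoted $t$. Let $c'$ be a new copy of $c$, with corresponding $t'$ and $f'$. Then
\[\int w(b,y,t)\,w(b,y,t')\,dy=\E_{\partial S_0*(Y\cup\{c,c'\})}[ff'].\]
By induction this function belongs to $\A_{\partial S_0*(Y\cup\{c,c'\})}$. It takes finitely many values, since that complex is a subcomplex of a simplex.

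Apply Remark \ref{atoms} to the vectors $w(b,\cdot,t)$, for fixed $b$. Let $e(b,t,t')$ be the indicator of $w(b,\cdot,t)=w(b,\cdot,t')$. The criterion in that remark, with a third copy of $c$, shows that $e$ belongs to the same algebra. Also $m=\int e\,dt'$ is positive almost everywhere. Both $e$ and $f'$ lie in $\A_{(\partial S*Y)*\{c'\}}$, and so
\[w=m^{-1}\,\E_{\partial S*Y}[ef']\in\A_{\partial S*Y}.\]

\emph{Step 2.} For the first statement we may assume that $L=K\cup\{\sigma\}$. In a generator \eqref{gen} of $\A_L$, the variables of the faces $\sigma\cup E'$ occur only in $f_\sigma$. Integrating them out replaces $f_\sigma$ by a member of $\A_{\partial\sigma*E}\subseteq\A_{K*E}$, by Step 1. The remaining integration maps $\A_{K*E}$ into $\A_K$.

\emph{Step 3.} We show by induction on $|K|$ that, for all $Y$, the members of $\A_{K*Y}$ take finitely many values. This is clear when $|K|=1$. Let $L=K\cup\{\sigma\}$ with $\sigma$ maximal. Write $b$ for the variables of $K*Y$, write $y$ for the other variables of $L*Y$, and write $t$ for the variables of the faces of $K*(Y\cup E)$ which meet $E$. A generator of $\A_{L*Y}$ has the form
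\[\varphi(b,y)=\int w(b,y,t)\,G(b,t)\,dt .\]
Here $G\in\A_{K*(Y\cup E)}$, and $w$ is obtained from a member of $\A_{v(\sigma)\cup Y\cup E}$ by integrating out the faces which contain $\sigma$ and meet $E$. By Step 2, $w$ lies in $\A_{v(\sigma)\cup Y\cup E}$, and so takes finitely many values.

Let $E'$ be a copy of $E$. By Step 2, $\int(w(b,y,t)-w(b,y,t'))^2\,dy$ lies in $\A_{K*(Y\cup E\cup E')}$. By induction it takes finitely many values, so the indicator $e(b,t,t')$ of its zero set lies in the same algebra. By induction again, $\int e\,dt'$ and $H=\int e\,G(b,t')\,dt'$ take finitely many values. The first is positive by Remark \ref{atoms}, and hence at least some $\delta>0$. So, for almost every $b$, the equivalence relation $e$ has at most $1/\delta$ classes up to a null set. Thus $\varphi(b,y)$ is a sum of at most $1/\delta$ products of a value of $w$ and a value of $H$.
\end{proof}

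\subsection{Revealing one arity}\label{onelevel}

An \textbf{extension} of $(U,\A)$ is a source of the form $U'_T=U_T\times U''_T$ with a tame algebra $\A'\supseteq\A$. Passing to an extension does not change the conditional expectations of old functions. A function has \textbf{level} at most $j$ if it depends only on the variables $u_T$ with $|T|\leq j$. A \textbf{label} of arity $j$ is given by a finite subset of $\A_{[j]}$. Its value $\lambda_S$ on a $j$-set $S$ is the list of values of these functions on all enumerations of $S$.

\begin{lemma}\label{reveal}
Let $f\in\A_V$ have level at most $j$, where $1\leq j\leq|V|$. In some extension there is a label $\lambda$ of arity $j$ such that $f$ is a function of the $\lambda_S$, for $j$-sets $S\subseteq V$, and of finitely many members of $\A'_V$ of level at most $j-1$.
\end{lemma}
\begin{proof}
The idea is to give each set of size less than $j$ enough sample data to test all the ways in which $f$ can depend on a variable $u_S$.

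Fix a set $C$ of $|V|-j$ auxiliary vertices. For a set $T$ disjoint from $C$, put $h_T=(u_{T\cup C'})_{\emptyset\neq C'\subseteq C}$. For a $j$-set $S$, let $F_S$ list the values of $f$ along all bijections $V\to S\cup C$. It depends only on the $u_T$ for $T\subseteq S$ and the $h_T$ for $T\subsetneq S$. By Lemma \ref{complexes}, its entries lie in the algebra of the corresponding subcomplex. We use that lemma without comment from now on.

\emph{Finitely many classes.} Take $S=[j]$, add a second copy $\tilde u_S$ of $u_S$, and put $y=(\tilde u_S,(u_T)_{T\subseteq S})$. Let $D$ be the indicator that replacing $u_S$ by $\tilde u_S$ changes $F_S$. List the proper subsets of $S$ as $T_1,\dots,T_s$, in order of size. For $0\leq t\leq s$, let $D_t(y,h_{T_1},\dots,h_{T_t})$ be the indicator that $D=1$ has positive conditional probability given these variables. Thus $D_s=D$.

For $|T|<j$, call $b_T=((u_{T'})_{T'\subseteq T},(h_{T'})_{T'\subsetneq T})$ the \emph{boundary} of $h_T$. Given $b_T$, call two values of $h_T$ \emph{equivalent} if, for every $t$ and every bijection $T\to T_t$, substituting them in $D_t$ gives the same function of the variables other than $b_T$ and $h_T$. The squared $L^2$-distances between these functions belong to the algebra of the complex containing the boundary and two copies of $h_T$. So the indicator of equivalence does too. By Remark \ref{atoms}, almost every value has a class of positive measure. These measures take finitely many values. Hence there is an integer $N$ such that, for almost every boundary, there are at most $N$ classes up to a null set.

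\emph{The extension.} For a finite set $W$, let $K(W)$ be the following complex. Its faces are the sets $T\subseteq W$ and the triples $(T,\alpha,C')$, where $T\subseteq W$, $|T|<j$, $\alpha:\mathcal P(T)\to[N]$ and $\emptyset\neq C'\subseteq C$. Sets are ordered by inclusion. Below $(T,\alpha,C')$ lie the subsets $T'$ of $T$ and the triples $(T',\alpha\res\mathcal P(T'),C'')$ with $\emptyset\neq C''\subseteq C'$. So $K(W)$ has copies $h_{T,\alpha}$ of $h_T$, with $N$ copies over each choice of copies on the proper subsets of $T$.

Let $G_T$ be the indicator that, for each such choice, these $N$ copies meet all the classes of positive measure. It lies in $\A_{K(T)}$, since it says that an additional copy is almost surely equivalent to one of them. Let $c_T$ be the integral of $G_T$ over the block $(h_{T,\alpha})_\alpha$. It is positive by the choice of $N$, so $G_T/c_T\in\A_{K(T)}$.

For $|T|<j$, let $U''_T$ be the space of infinite sequences of independent samples of this block. For other $T$, let it be trivial. In order of the size of $T$, select the first sample with $G_T=1$. This defines maps $\Omega'_W\to\Omega_{K(W)}$, compatible with injections. The image measure has density $\prod_TG_T/c_T$, where $T$ ranges over the subsets of $W$ of size less than $j$. Let $\A'_W$ be the pullback of $\A_{K(W)}$. For $W_0\subseteq W$, the operator $\E_{W_0}$ sends the pullback of $\varphi$ to the pullback of
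\[\E_{K(W_0)}\Big[\varphi\prod_{T\not\subseteq W_0}G_T/c_T\Big].\]
Hence $\A'$ is a tame algebra containing $\A$.

\emph{The label.} For a $j$-set $S$, each map $\alpha:\mathcal P(S)\setminus\{S\}\to[N]$ chooses a selected copy of $h_T$ for every $T\subsetneq S$. Let $\lambda_S$ list the values of $F_S$ on all these choices.

We claim that, almost surely, if $u_S$ and $\tilde u_S$ give the same $\lambda_S$, then $D_0(y)=0$. Suppose that $D_0(y)=1$. We choose $\alpha(T_1),\alpha(T_2),\dots$ in turn so that $D_t=1$ on the chosen copies. If $D_{t-1}=1$, then $D_t=1$ for a set of values of $h_{T_t}$ of positive measure, and so on a whole class. One of the $N$ available copies lies in that class. The exceptional null sets do not matter, because the law of the selected copies is absolutely continuous. At the end $D=1$, so the two values of $\lambda_S$ differ. This proves the claim.

Let $S\subseteq V$ be a $j$-set. The variables $u_{T\cup C'}$ with $\emptyset\neq C'\subseteq V\setminus S$ are independent of $\Omega'_S$. So the claim, with $V\setminus S$ in the role of $C$, shows that $f$ is unchanged by averaging over $u_S$ conditionally on $\lambda_S$. Given the variables of level less than $j$, these averaging operators act on different independent variables. Hence $f$ is a function of $\bar\lambda=(\lambda_S)_S$ and the variables of level less than $j$.

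Finally, let $K$ be the complex of subsets of $V$ of size less than $j$. On the event $\bar\lambda=\ell$ we have
\[f=\E_K[f\,1_{\bar\lambda=\ell}]\big/\E_K[1_{\bar\lambda=\ell}].\]
The numerator and denominator lie in $\A'_V$ and have level at most $j-1$.
\end{proof}

\subsection{Proof of Proposition \ref{hiddenprop}}\label{finish}

For $j=k,k-1,\dots,1$, we maintain a finite list of functions of level at most $j$, each in some $\A_V$. Initially the list consists of one function coding $Z_{[k]}$. At stage $j$, apply Lemma \ref{reveal} in turn to each listed function with $|V|\geq j$, and combine the resulting labels into one label $\lambda$ of arity $j$. Replace those functions by the functions of level at most $j-1$ which the lemma provides. Also add to the list the conditional probabilities $\E_{\partial[j]}1_{\lambda_{[j]}=\ell}$, which lie in the algebra by Lemma \ref{complexes}. After stage $1$, the functions on the list have level $0$. They form a label $\lambda_\emptyset$ of arity $0$.

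Every function ever listed in $\A_V$ is now a function of the labels of the subsets of $V$. This has two consequences. First, $Z_{\bar\imath}$ is a function of the labels of the subsets of $\bar\imath$, for each $k$-tuple $\bar\imath$ of distinct indices. Second, for $1\leq|S|\leq k$, the conditional law of $\lambda_S$ given all variables other than $u_S$ is a function $p(\,\cdot\mid(\lambda_T)_{T\subsetneq S})$ of the labels of the proper subsets of $S$. Condition on the value of $\lambda_\emptyset$. The probability of a labelling of the subsets of a finite set $W$ is then
\[\prod_{S\subseteq W,\ 1\leq|S|\leq k}p\big(\lambda_S\mid(\lambda_T)_{T\subsetneq S}\big).\]

Call a labelling \emph{admissible} if all of these factors are positive. An admissible labelling of the proper subsets of a set extends to an admissible labelling of that set. So the admissible labellings form a class of structures, in a finite relational language, with disjoint $m$-amalgamation for all $m$.

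Let $\N$ be the structure on $\mathbb{N}$ given by the labels. Almost surely its finite substructures are admissible. Given the labels on a finite set $W$, the indices outside $W$ realise any fixed admissible one-point extension independently, with the same positive probability. So almost surely all such extensions are realised, and $\N$ is the Fra\"iss\'e limit of the class. This completes the proof. \qed

{\small
\begin{thebibliography}{99}
\bibitem{BFM} J. Baldwin, J. Freitag and S. Mutchnik. \emph{Simple homogeneous structures and indiscernible sequence invariants}. arXiv:2405.08211.
\bibitem{Bodirsky} M. Bodirsky. \emph{Cores of countably categorical structures}. Log. Methods Comput. Sci. 3 (2007).
\bibitem{BP} M. Bodirsky and M. Pinsker. \emph{Canonical functions: a proof via topological dynamics}. Contrib. Discrete Math. 16 (2021).
\bibitem{BJM} S. Braunfeld, C. Jahel and P. Marimon. \emph{When invariance implies exchangeability (and applications to invariant Keisler measures)}. arXiv:2408.08370.
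\bibitem{CL} A. Chevalier and E. Levi. \emph{An algebraic hypergraph regularity lemma}. arXiv:2204.01158.
\bibitem{Djordjevic} M. Djordjevi\'c. \emph{Finite satisfiability and $\aleph_0$-categorical structures with trivial dependence}. J. Symb. Log. 71 (2006).
\bibitem{EM} R. Elwes and D. Macpherson. \emph{A survey of asymptotic classes and measurable structures}. In: Model Theory with Applications to Algebra and Analysis, Vol. 2. Cambridge University Press, 2008.
\bibitem{Evans} D. M. Evans. \emph{Higher amalgamation properties in measured structures}. arXiv:2202.10183.
\bibitem{EHN} D. M. Evans, J. Hubi\v{c}ka and J. Ne\v{s}et\v{r}il. \emph{Ramsey properties and extending partial automorphisms for classes of finite structures}. European J. Combin. 95 (2021).
\bibitem{Hrushovski} E. Hrushovski. \emph{Groupoids, imaginaries and internal covers}. Turkish J. Math. 36 (2012).
\bibitem{Kallenberg} O. Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.
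\bibitem{Kim} B. Kim. \emph{Simplicity Theory}. Oxford University Press, 2014.
\bibitem{Kop1} V. Koponen. \emph{Homogeneous 1-based structures and interpretability in random structures}. arXiv:1403.3757.
\bibitem{Kop2} V. Koponen. \emph{On constraints and dividing in ternary homogeneous structures}. J. Symb. Log. 83 (2018).
\bibitem{Kruckman} A. Kruckman. \emph{Disjoint $n$-amalgamation and pseudofinite countably categorical theories}. Notre Dame J. Form. Log. 60 (2019).
\bibitem{Lachlan} A. H. Lachlan. \emph{Structures coordinatized by indiscernible sets}. Ann. Pure Appl. Logic 34 (1987).
\bibitem{MS} D. Macpherson and C. Steinhorn. \emph{One-dimensional asymptotic classes of finite structures}. Trans. Amer. Math. Soc. 360 (2008).
\bibitem{Marimon} P. Marimon. \emph{On the non-measurability of $\omega$-categorical Hrushovski constructions}. arXiv:2208.06323.
\bibitem{PS} A. Pillay and S. Starchenko. \emph{Remarks on Tao's algebraic regularity lemma}. arXiv:1310.7538.
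\bibitem{Tao} T. Tao. \emph{Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}. Contrib. Discrete Math. 10 (2015).
\end{thebibliography}}

\end{document}
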